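\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\T{{\mathbb{T}}}
\def\C{{\mathbb{C}}}
\def\MM{{\mathcal{M}}}
\def\QQ{{\mathcal{Q}}}
\def\LL{{\mathcal{L}}}

\title{Sharp Uncertainty Principles for Fourier Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $s>d/r$ we determine all $q$ for which a function $w\in W^{s,r}(\T^d)$ can have a zero while $1/w$ is a $(2,q)$--multiplier. Nitzan, Northington and Powell settled the range $s<d/r+1$. Above this range the critical exponent obeys a different law, and at $s=d/r+1$ it is attained exactly when $r>d\ge2$. We also prove that their bound for zero sets of positive Hausdorff dimension, and their Balian--Low theorem for shift--invariant spaces, are sharp in every dimension. This disproves the two improvements that they proposed.
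\end{abstract}

\maketitle

\section{Introduction}

For $2\le q\le\infty$, let $\MM_2^q$ be the space of \emph{$(2,q)$--multipliers}, that is, of functions $u\in L^2(\T^d)$ such that
\[
\|\widehat{ug}\|_{\ell^q(\Z^d)}\le C\|g\|_{L^2(\T^d)}\qquad\text{for all } g\in L^2(\T^d).
\]
These spaces increase from $\MM_2^2=L^\infty$ to $\MM_2^\infty=L^2$. Their counterparts on $\R^d$ were studied by L.~H\"ormander \cite{H}.

If $w$ has a zero, then smoothness of $w$ forces $1/w$ to be singular, and this limits the spaces $\MM_2^q$ that can contain $1/w$. S.~Nitzan, M.~Northington and A.~M.~Powell quantified this principle in \cite{N} and derived Balian--Low theorems from it. As far as we know, their bounds have not been improved since.

This paper has two aims. The first is to solve the problem of a single zero for all orders of smoothness, including every endpoint. The second is to find the exact exponents for large zero sets and for shift--invariant spaces. Together these answer Problem 1 of \cite[Section 7]{N}, and the part of Problem 2 that concerns a single zero in $W^{s,r}$. Functions are complex valued unless stated otherwise.

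\subsection{Restrictions on \texorpdfstring{$(2,q)$}{(2,q)}--multipliers}

\subsubsection{A single zero}
Let $w\in W^{s,2}(\T^d)$ have a zero. For $d/2<s<d/2+1$, Theorem 1.1 of \cite{N} shows that $1/w\in\MM_2^q$ requires $q>d/(d-s)$, and that this is sharp. At $s=d/2+1$ it leaves the critical exponent $q=2d/(d-2)$ undecided, and it gives no further restriction for larger $s$. Our main result completes the picture.

\begin{theorem}\label{thm:main}
Let $s>d/2$ and $2\le q\le\infty$. There exists $w\in W^{s,2}(\T^d)$ which has a zero and satisfies $1/w\in\MM_2^q$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $s\le\frac d2+1$ and $\dfrac1q<\dfrac{d-s}{d}$.
\smallskip
\item[(ii)] $\frac d2+1<s<\frac d2+2$ and $\dfrac1q<\dfrac{3d-2s-2}{2(d+2s-2)}$.
\smallskip
\item[(iii)] $s\ge\frac d2+2$, $d\ge4$ and $\dfrac1q\le\dfrac{d-3}{2(d+1)}$.
\end{itemize}
In case (iii) the function $w$ can be taken in $C^\infty(\T^d)$.
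\end{theorem}

The exponent in (ii) is not the continuation of the one in (i), because the extremal zeros change shape. In (i) they look like $|x|^\beta$, and in (ii) and (iii) like $x_1+i|x|^\beta$.

\begin{remark}
Theorem \ref{thm:single} gives the full answer for $W^{s,r}(\T^d)$, $1<r<\infty$. The endpoint $s=d/r+1$ turns out to depend on $r$. For real valued $w$ the exponents are different, see Remark \ref{rem:real}.
\end{remark}

\subsubsection{Large zero sets}
Let $I_\tau(x)=x+[-\tau,\tau]^d$. As in \cite{N}, the zero set $\Sigma(w)$ of $w\in L^1(\T^d)$ consists of the points $x$ at which the average of $|w|$ over $I_\tau(x)$ tends to $0$ with $\tau$. We write $\mathcal H^\sigma$ for Hausdorff measure.

\begin{theorem}\label{thm:large}
Let $0<\sigma<d$, $\frac{d-\sigma}2<s<\frac{d-\sigma}2+1$ and $2\le q\le\infty$. There exists $w\in W^{s,2}(\T^d)$ with $\mathcal H^\sigma(\Sigma(w))>0$ and $1/w\in\MM_2^q$ if and only if
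\[
s<d-\sigma\qquad\text{and}\qquad q>\frac{d}{d-s-\sigma/2}.
\]
\end{theorem}

For $s\le1$ the necessity is Theorem 1.5 of \cite{N}, which builds on work of H.~Jiang and F.~Lin \cite{JL} and of A.~Schikorra \cite{Sc}. Theorem 3.3 of \cite{N} treats some $s>1$ (see Remark \ref{rem:range}). We give a short proof for the whole range, but the main new assertion is the existence of $w$. It was suggested in \cite{N} that the critical exponent might be the larger number $(d-\sigma)/(d-\sigma-s)$, which comes from \cite{JL,Sc}. Theorem \ref{thm:large} shows that this is false for every $\sigma>0$. The version for $W^{s,r}$ is Theorem \ref{thm:larger}.

\subsection{An application to time--frequency analysis}

For $f\in L^2(\R^d)$ let $\mathcal T(f)=\{f(\cdot-n)\}_{n\in\Z^d}$, and let $V(f)$ be its closed span. The system $\mathcal T(f)$ is an \emph{exact $(C_q)$--system} for $V(f)$ precisely when
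\begin{equation}\label{eq:Cq}
\|a\|_{\ell^q}\le C\Big\|\sum_n a_nf(\cdot-n)\Big\|_{L^2(\R^d)}
\end{equation}
for all finite sequences $a$; see \cite{NO,N}. Suppose in addition that $V(f)$ is invariant under some non--integer translation. Extending earlier results on Riesz bases \cite{ASW,HNP}, Theorem 1.14 of \cite{N} states that then
\[
\int_{\R^d}|x|^t|f(x)|^2dx=\infty\qquad\text{for } t\ge\min(2d/q'-d+1,\,2),
\]
where $q'=q/(q-1)$. This was known to be sharp for $d=1$ and for $q\in\{2,\infty\}$. In the other cases \cite{N} asks whether the threshold can be lowered to $2/q'$. It cannot be lowered at all.

\begin{theorem}\label{thm:sis}
Let $d\ge2$, $2<q\le\infty$ and $0<t<\min(2d/q'-d+1,2)$. There exists $f\in L^2(\R^d)$, with $\widehat f$ compactly supported, such that $V(f)$ is invariant under all translations, $\mathcal T(f)$ is an exact $(C_q)$--system for $V(f)$, and $\int|x|^t|f(x)|^2dx<\infty$.
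\end{theorem}

The examples in Theorems \ref{thm:large} and \ref{thm:sis} vanish on sets that satisfy an almost optimal Fourier restriction estimate. Cantor sets of this kind were constructed by I.~\L aba and H.~Wang \cite{LW}. For Theorem \ref{thm:sis} the set must also cut $\R^d$ into bounded pieces, and this calls for a different construction.

\subsection{Outline of the paper}
Section \ref{sec:sob} contains estimates for Sobolev functions, two tests for multipliers, and the examples with isolated zeros. Section \ref{sec:random} constructs the sets just described. Theorems \ref{thm:main} and \ref{thm:large} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:sis} in Section \ref{sec:sis}. Section \ref{sec:open} lists open problems.

\section{Sobolev spaces and multipliers}\label{sec:sob}

\subsection{Notation}
Functions and sets on $\T^d=\R^d/\Z^d$ are identified with periodic ones on $\R^d$. We write $e(t)=e^{2\pi it}$, $\Z_N=\Z/N\Z$, and $X\lesssim Y$ for $X\le CY$. Throughout, $1<r<\infty$ and
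\[
\theta=\tfrac12-\tfrac1q\in[0,\tfrac12].
\]
The space $W^{s,r}$ is the usual Sobolev space for integer $s$ and the Sobolev--Slobodeckij space otherwise. For $s>d/r$ its elements are taken to be continuous. The derivative $Dw(x)$ is regarded as a real linear map from $\R^d$ to $\C=\R^2$.

Fix a Schwartz function $\phi$ with $\widehat\phi=1$ on $\{|\xi|\le1\}$ and $\widehat\phi=0$ on $\{|\xi|\ge2\}$, and put $\phi_k=2^{kd}\phi(2^k\cdot)$. Let $S_kw=w*\phi_k$, $w_0=S_0w$, and $w_j=S_jw-S_{j-1}w$ for $j\ge1$. We use two standard embeddings \cite[Section 3.5]{ST}. First, if $w\in W^{s,r}(\T^d)$, then
\begin{equation}\label{eq:LP}
\gamma_j:=2^{js}\|w_j\|_{L^r}\quad\text{defines a sequence in }\ell^p,\qquad p=\max(r,2).
\end{equation}
Second, $W^{s,r}\subset W^{s_1,r_1}$ if $r\le r_1<\infty$ and $s-d/r\ge s_1-d/r_1>0$.

\subsection{Behaviour near a zero}

\begin{lemma}\label{lem:taylor}
Let $w\in W^{s,r}(\T^d)$, $\alpha=s-d/r>0$, $p=\max(r,2)$ and $w(0)=0$. If $\alpha>1$ then $w\in C^1$. Moreover, the following hold near the origin.
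\begin{itemize}
\item[(i)] If $\alpha<1$, then $w(x)=o(|x|^\alpha)$.
\item[(ii)] If $\alpha=1$, there are real linear maps $A_k:\R^d\to\C$ and a positive sequence $(\eta_k)_{k\ge1}\in\ell^p$ such that $\|A_k\|\lesssim k^{1-1/p}$ and
\[
|w(x)-A_kx|\le\eta_k2^{-k}\qquad\text{for }|x|\le2^{-k}.
\]
\item[(iii)] If $1<\alpha<2$, then $w(x)=Dw(0)x+o(|x|^\alpha)$.
\item[(iv)] If $\alpha=2$, then $|w(x)-Dw(0)x|\lesssim|x|^2\log^{1-1/p}(1/|x|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Bernstein's inequality gives $\|D^mw_j\|_\infty\lesssim2^{j(m-\alpha)}\gamma_j$. In particular $w\in C^1$ when $\alpha>1$. For $|x|\le2^{-k}$ we obtain
\begin{align}
|w_j(x)-w_j(0)|&\lesssim\min(2^{j-k},1)\,2^{-j\alpha}\gamma_j,\label{eq:t0}\\
|w_j(x)-w_j(0)-Dw_j(0)x|&\lesssim\min(2^{2(j-k)},2^{j-k})\,2^{-j\alpha}\gamma_j.\label{eq:t1}
\end{align}
Since $\gamma_j\to0$, summing \eqref{eq:t0} in $j$ gives (i), and summing \eqref{eq:t1} gives (iii). Summing \eqref{eq:t1} also gives (iv), because $\sum_{j\le k}\gamma_j\lesssim k^{1-1/p}$ by H\"older's inequality.

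For (ii) take $A_k=D(S_kw)(0)$, so that $\|A_k\|\lesssim\sum_{j\le k}\gamma_j$. Use \eqref{eq:t1} for $j\le k$ and \eqref{eq:t0} for $j>k$. This gives the claim with $\eta_k=2^{-k}+C\sum_j2^{-|j-k|}\gamma_j$.
\end{proof}

The next lemma says that $w$ cannot be close to a linear map of rank two. Its planar part is the kind of estimate behind the Balian--Low theorem for exact systems \cite{DJ,NO}.

\begin{lemma}\label{lem:rank}
Let $d\ge2$, and let $w$ be a continuous function on $\T^d$ which is Lipschitz or belongs to $W^{2,2}$. Let $A:\R^d\to\C$ be real linear, with singular values $a\ge b>0$. If for some $\tau>0$ we have $|w(x)-Ax|\le b\tau/4$ whenever $|x|\le\tau$, then $1/w\notin L^2(\T^d)$.
\end{lemma}

\begin{proof}
First let $v$ be Lipschitz or of class $W^{2,2}$ near a point $y_0\in\R^2$, with $v(y_0)=0$. Then
\[
|v(y_0+y)|\lesssim|y|\log^{1/2}(1/|y|)
\]
for small $y$. In the second case this follows from Lemma \ref{lem:taylor}(ii) after a cutoff. Hence $|v|^{-2}$ is not integrable near $y_0$.

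Now use orthonormal coordinates $x=(y,z)\in\R^2\times\ker A$. Then $Ax=A_0y$ with $\|A_0^{-1}\|=1/b$. For $|z|\le\tau/2$, the map $y\mapsto y-A_0^{-1}w(y,z)$ sends the disc $\{|y|\le\tau/2\}$ into $\{|y|\le\tau/4\}$. By Brouwer's theorem, $w(\cdot,z)$ has a zero in the smaller disc. For almost every $z$ the function $w(\cdot,z)$ is Lipschitz or of class $W^{2,2}$, so the integral of $|w(\cdot,z)|^{-2}$ over the larger disc is infinite. Fubini's theorem finishes the proof.
\end{proof}

\subsection{Two tests for multipliers}
The first test is the usual Knapp argument. It is applied to boxes parallel to the axes in \cite{N}.

\begin{lemma}\label{lem:box}
Let $1/w\in\MM_2^q$. For every rectangular box $K$ of diameter less than $1$, in any orientation,
\[
\int_K|w|^{-2}\lesssim|K|^{2/q},\qquad\text{and hence}\qquad|K|^\theta\lesssim\sup_K|w|.
\]
\end{lemma}

\begin{proof}
Let $K$ have centre $x_0$ and half side lengths $h_i$ in the orthonormal directions $v_i$. Put $K^*=\{\xi:|\langle\xi,v_i\rangle|\le1/(6dh_i)\text{ for all }i\}$. Some translate of $\frac12K^*$ contains at least $2^{-d}|K^*|$ points of $\Z^d$. Taking differences, we get $\#(K^*\cap\Z^d)\gtrsim1/|K|$.

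Let $u=1/w$ and $g=\overline u\chi_K$. For $n\in K^*\cap\Z^d$ and $x\in K$ we have $|\langle n,x-x_0\rangle|\le1/6$, so $|\widehat{ug}(n)|\ge\frac12\int_K|u|^2$. Therefore $|K|^{-1/q}\int_K|u|^2\lesssim(\int_K|u|^2)^{1/2}$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Theorem 1.11]{H}}]\label{lem:weak}
If $2<q\le\infty$, then $L^{1/\theta}\subset\MM_2^q$. If $2<q<\infty$, then also $L^{1/\theta,\infty}\subset\MM_2^q$.
\end{lemma}

\begin{proof}
The first inclusion follows from the H\"older and Hausdorff--Young inequalities. For the second, use their Lorentz space forms: $ug\in L^{q',2}$, and the Fourier transform maps $L^{q',2}$ into $\ell^{q,2}\subset\ell^q$.
\end{proof}

\subsection{Auxiliary constructions}
The first example below is essentially the one used in \cite{N}.

\begin{proposition}\label{prop:models}
In each case there is a function $w$ on $\T^d$ which has a zero and has the stated properties.
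\begin{itemize}
\item[(i)] Given $\beta>0$: $w\ge0$, $w\in W^{s,r}$ whenever $s-d/r<\beta$, and $1/w\in L^{d/\beta,\infty}$.
\item[(ii)] Given $\beta\ge1$: $w\in W^{s,r}$ whenever $s-d/r<\beta$, and $1/w\in L^{(d-1+\beta)/\beta,\infty}$.
\item[(iii)] Given $r>d\ge2$: $w\in W^{1+d/r,r}$, with $1/w\in L^{d,\infty}$ if $d\ge3$ and $1/w\in L^2$ if $d=2$.
\end{itemize}
In (i) and (ii), $w$ is smooth when $\beta=2$.
\end{proposition}

\begin{proof}
We take $w=v\circ\Phi$, where $\Phi(x)=\frac1{4d}(\sin2\pi x_1,\dots,\sin2\pi x_d)$. The function $v$ will be defined on $\{|x|<1/2\}$, vanish at $0$, and be smooth and nonzero elsewhere. Since $\Phi$ is a diffeomorphism near each of its $2^d$ zeros, it suffices to check the properties for $v$ near $0$.

For (i) let $v=|x|^\beta$, and for (ii) let $v=x_1+i|x|^\beta$. In a smooth dyadic decomposition of $|x|^\beta$, the piece at $|x|\approx2^{-j}$ has $W^{s,r}$ norm $O(2^{-j(\beta-s+d/r)})$. This gives the regularity. The set $\{|v|<\delta\}$ has measure $O(\delta^{d/\beta})$ in (i) and $O(\delta^{1+(d-1)/\beta})$ in (ii).

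For (iii) put $L=\log(1/|x|)$ and
\[
v=\begin{cases}x_1L^{a}+i|x|L^{a-1},\quad a=1-1/d,&\text{if }d\ge3,\\ (x_1+ix_2)L^a,\quad 1/2<a<1-1/r,&\text{if }d=2.\end{cases}
\]
If $d=2$, then $1/v$ is square integrable near $0$ because $2a>1$. Let $d\ge3$, let $\delta$ be small, and put $\ell=\log(1/\delta)$. If $|v(x)|<\delta$, then $|x|<\delta L^{1/d}$, which forces $|x|\le\delta\ell^{1/d}$. Hence $L\ge\ell/2$ and $|x_1|\lesssim\delta\ell^{-(d-1)/d}$. So $\{|v|<\delta\}$ has measure $O(\delta^d)$.

In both cases $(1-a)r>1$, and $G=Dv$ satisfies $|G|\lesssim L^a$ and $|DG|\lesssim|x|^{-1}L^{a-1}$. Since $0<d/r<1$, it remains to show that
\[
\iint_{|x|,|y|<1/4}\frac{|G(x)-G(y)|^r}{|x-y|^{2d}}\,dx\,dy<\infty .
\]
Let $U_k=\{2^{-k-1}\le|x|<2^{-k}\}$, and take $x\in U_k$, $y\in U_j$ with $j\ge k\ge2$. If $j\le k+1$, then $|G(x)-G(y)|\lesssim k^{a-1}2^k|x-y|$. As $r>d$, the set $U_k\times U_j$ then contributes $O(k^{(a-1)r})$. If $j\ge k+2$, then $|G(x)-G(y)|\lesssim(j-k)k^{a-1}$ and $|x-y|\gtrsim2^{-k}$, so the contribution is $O(k^{(a-1)r}(j-k)^r2^{-(j-k)d})$. These bounds are summable in $j$ and $k$.
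\end{proof}

\section{Random zero sets}\label{sec:random}

In this section distances and diameters are measured in the maximum norm, and $E_\delta$ is the closed $\delta$--neighbourhood of $E$. Put
\[
\kappa(\sigma,q)=d-\max(\sigma,2d/q).
\]

\begin{proposition}\label{prop:set}
Let $0<\sigma<d$ and $\varepsilon>0$. There is a compact set $E\subset\T^d$ with $\mathcal H^\sigma(E)>0$ such that, for $2\le q\le\infty$ and $0<\delta\le1$,
\begin{equation}\label{eq:restr}
\|\widehat g\|_{\ell^q}^2\lesssim\delta^{\kappa(\sigma,q)-\varepsilon}\|g\|_{L^2}^2\qquad\text{whenever $g$ is supported in }E_\delta.
\end{equation}
If $\sigma=d-1$, then $E$ can be chosen so that every component of $\R^d\setminus E$ has diameter at most $1/2$.
\end{proposition}

Without its last sentence, this is a periodic variant of the localized restriction estimate of \cite{LW}, which rests on $\Lambda(p)$ sets and decoupling. To obtain the last sentence we let each generation of cubes spread outside the previous one, and we replace $\Lambda(p)$ sets by a direct probabilistic estimate. Random translates of a fixed pattern, and the associated martingales, appear in \cite{LP,SS}. The approximation of level sets in Lemma \ref{lem:rip} is Maurey's sampling method, as used for the restricted isometry property in \cite{RV,Bo,HR}.

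\subsection{The construction}
Let $\Lambda=4d3^d$, and fix an integer $M\ge8$ with $M^{\varepsilon/2}\ge\Lambda$. Implied constants in this section may depend on $M$. Choose $Z\subset\Z_M^d$ whose cardinality $T$ satisfies $M^\sigma\le T\le2dM^\sigma$. If $\sigma=d-1$, take
\[
Z=\{z\in\Z_M^d:z_i=0\text{ for some }i\}.
\]

A \emph{cube of generation} $k\ge1$ is a set $Q=M^{-k}(m+[0,1]^d)\subset\T^d$ with $m\in\Z^d$. Its \emph{residue} is $m\bmod M$, and $\lambda Q$ denotes its concentric dilate. To all cubes $Q$ attach independent, uniformly distributed elements $z_Q\in\Z_M^d$. The \emph{children} of $Q$ are the cubes of the next generation which lie in $3Q$ and have residue in $z_Q+Z$. There are $H=3^dT$ children, and exactly $T$ of them lie in $Q$. Each cube of the next generation in $3Q$ is a child with probability $TM^{-d}$.

Let $\QQ_1$ consist of all cubes of generation $1$, and let $\QQ_{k+1}$ be the set of children of members of $\QQ_k$. The compact sets $\bigcup_{Q\in\QQ_k}5Q$ decrease with $k$. Let $E$ be their intersection.

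\begin{lemma}\label{lem:geom}
For every outcome, $\mathcal H^\sigma(E)>0$. If $\sigma=d-1$, every component of $\R^d\setminus E$ has diameter at most $3/M$.
\end{lemma}

\begin{proof}
Keeping only the children that lie inside their parent gives a Cantor subset of $E$ with $T\ge M^\sigma$ subcubes at each step. Its natural measure gives mass $O(\tau^\sigma)$ to balls of radius $\tau$. Hence $\mathcal H^\sigma(E)>0$.

Let $\sigma=d-1$, and let $\Gamma$ be a compact path in $\R^d$ of diameter greater than $3/M$. Suppose that $\Gamma$ meets a lift of some $Q\in\QQ_k$. Since $\Gamma$ is not contained in $3Q$, it has a subpath in $3Q$ joining $Q$ to the boundary of $3Q$. Along this subpath some coordinate $x_i$ runs through a whole interval of generation $k$. In particular it crosses an interval of generation $k+1$ with residue $(z_Q)_i$, and there $\Gamma$ meets a child of $Q$. By induction $\Gamma$ meets a member of every $\QQ_k$, and by compactness it meets $E$. Components of the open set $\R^d\setminus E$ are path connected, so the claim follows.
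\end{proof}

\subsection{Probabilistic estimates}

\begin{lemma}\label{lem:dev}
Let $1\le k\le n$, $R=M^{n-k}$ and $t>0$. For a fixed family $\LL$ of cubes of generation $n$,
\[
\mathbb P\big\{\#(\QQ_n\cap\LL)\ge\Lambda^nR^\sigma(R^{-d}\#\LL+t)\big\}\le e^{-t}.
\]
\end{lemma}

\begin{proof}
Let $h_n$ be the indicator of $\LL$. For a cube $Q$ of generation $j<n$ define recursively
\[
Y_Q=\sum_{Q'\text{ child of }Q}h_{j+1}(Q'),\qquad h_j(Q)=\mathbb EY_Q=TM^{-d}\sum_{Q'\subset3Q}h_{j+1}(Q').
\]
The functions $h_j$ are not random, and by induction $0\le Y_Q\le H^{n-j}$. Each $Q'$ lies in $3Q$ for exactly $3^d$ cubes $Q$. Therefore the sum of $h_k$ over all cubes of generation $k$ equals $H^{n-k}R^{-d}\#\LL$.

Put $X_j=\sum_{Q\in\QQ_j}h_j(Q)$, so that $X_n=\#(\QQ_n\cap\LL)$ and $X_{j+1}\le\sum_{Q\in\QQ_j}Y_Q$. The variables $Y_Q$ of generation $j$ are independent of each other and of $\QQ_j$. Since $e^x\le1+2x$ on $[0,1]$,
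\[
\mathbb E\big(e^{\lambda X_{j+1}}\mid\QQ_j\big)\le\prod_{Q\in\QQ_j}\big(1+2\lambda h_j(Q)\big)\le e^{2\lambda X_j}\qquad\text{for }0<\lambda\le H^{j-n}.
\]
Start with $\lambda_0=(2H)^{k-n}$ and apply this for $j=n-1,\dots,k$. The parameter never exceeds $H^{k-n}$, so each step is allowed. We get
\[
\mathbb Ee^{\lambda_0X_n}\le\mathbb E\exp(H^{k-n}X_k)\le\exp(R^{-d}\#\LL).
\]
Now use Markov's inequality and $1/\lambda_0\le(\Lambda M^\sigma)^{n-k}\le\Lambda^nR^\sigma$.
\end{proof}

Let $N=M^n$. We identify cubes of generation $n$ with their lower corners $c\in G_n=N^{-1}\Z^d/\Z^d$. For $f:\Z_N^d\to\C$ put $P_f(c)=\sum_mf(m)e(\langle m,c\rangle)$. Norms on finite sets refer to counting measure.

\begin{lemma}\label{lem:rip}
There is an outcome such that, for all $n\ge1$, all $f:\Z_N^d\to\C$ and all $R\in\{1,M,\dots,M^{n-1}\}$,
\begin{equation}\label{eq:rip}
\sum_{c\in\QQ_n}|P_f(c)|^2\lesssim n^3\Lambda^nR^\sigma\big(\|f\|_1^2+(N/R)^d\|f\|_2^2\big).
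\end{equation}
\end{lemma}

\begin{proof}
For $n\ge1$ and $j\ge0$ put $\lambda=2^{-j}$ and $J=\lceil65\lambda^{-2}\log(4N^d)\rceil$. Call the $4N^d$ functions $\omega\,e(\langle m,c\rangle)$ on $G_n$, with $\omega^4=1$ and $m\in\Z_N^d$, \emph{atoms}. Let $\mathcal P_{n,j}$ be the set of averages of $J$ atoms, with repetitions allowed. It has at most $(4N^d)^J$ elements. For $P\in\mathcal P_{n,j}$ let $\LL(P)=\{c\in G_n:|P(c)|\ge3\lambda/4\}$.

Apply Lemma \ref{lem:dev} to each $\LL(P)$ and each $1\le k\le n$, with
\[
t=J\log(4N^d)+2n+j+2\lesssim\lambda^{-2}n^2.
\]
The exceptional events have total probability at most $\sum_{n,j}ne^{-2n-j-2}<1$. Fix an outcome outside all of them.

Normalize $f$ by $\sum_m(|\operatorname{Re}f(m)|+|\operatorname{Im}f(m)|)=1$, so that $2^{-1/2}\le\|f\|_1\le1$. Then $P_f$ is a convex combination of atoms. Draw $J$ atoms independently according to its weights, and let $P$ be their average. By Hoeffding's inequality, $\max_{G_n}|P-P_f|>\lambda/4$ has probability at most $4N^de^{-J\lambda^2/64}<1$. So there is $P\in\mathcal P_{n,j}$ with
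\[
\{|P_f|\ge\lambda\}\subset\LL(P)\subset\{|P_f|\ge\lambda/2\}.
\]
Parseval's identity gives $\#\LL(P)\le4\lambda^{-2}N^d\|f\|_2^2$. By the choice of the outcome,
\[
\lambda^2\,\#\{c\in\QQ_n:|P_f(c)|\ge\lambda\}\lesssim\Lambda^nR^\sigma\big((N/R)^d\|f\|_2^2+n^2\big).
\]
Sum this over the $O(n)$ dyadic values $\lambda\in[N^{-d},1]$. The points where $|P_f|<2N^{-d}$ contribute $O(1)$, and \eqref{eq:rip} follows.
\end{proof}

\subsection{A proof of Proposition \ref{prop:set}}
Take the outcome given by Lemma \ref{lem:rip}. By Lemma \ref{lem:geom}, only \eqref{eq:restr} remains to be proved. Write $\nu=\max(\sigma,2d/q)$.

Order the values of $f:\Z_N^d\to\C$ by decreasing modulus, and let $f_i$ be the part of $f$ with ranks in $[2^i,2^{i+1})$. There are $O(n)$ parts, each has $2^i\le N^d$, and $|f_i|\le2^{-i/q'}\|f\|_{q'}$. Hence
\[
\|f_i\|_1^2+2^i\|f_i\|_2^2\le2\cdot2^{2i/q}\|f\|_{q'}^2.
\]
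Apply \eqref{eq:rip} to $f_i$, choosing $R$ so that $N/R$ is comparable to $2^{i/d}$. Since $1\le2^{i/d}\le N$,
\[
R^\sigma2^{2i/q}\lesssim N^\sigma(2^{i/d})^{2d/q-\sigma}\le N^\nu.
\]
The triangle inequality now gives
\[
\|P_f\|_{\ell^2(\QQ_n)}^2\lesssim n^5\Lambda^nN^\nu\|f\|_{q'}^2\lesssim N^{\nu+\varepsilon}\|f\|_{q'}^2.
\]
By duality, for all coefficients $b_c$,
\begin{equation}\label{eq:disc}
\Big\|\sum_{c\in\QQ_n}b_c\,e(-\langle\cdot,c\rangle)\Big\|_{\ell^q(\Z_N^d)}^2\lesssim N^{\nu+\varepsilon}\sum_c|b_c|^2.
\end{equation}

Let $g$ be supported in the union of the cubes of $\QQ_n$. For $y\in I=[0,1/N)^d$ put $F_y(m)=\sum_{c\in\QQ_n}g(c+y)e(-\langle m,c\rangle)$. For $m\in\{0,\dots,N-1\}^d$ and $l\in\Z^d$ we have
\[
\widehat g(m+Nl)=\int_IF_y(m)\,e(-\langle m,y\rangle)\,e(-N\langle l,y\rangle)\,dy.
\]
Parseval's identity on $I$ gives $\sum_l|\widehat g(m+Nl)|^2=N^{-d}\int_I|F_y(m)|^2dy$. Using $\ell^2\subset\ell^q$ in the variable $l$, then Minkowski's inequality and \eqref{eq:disc}, we obtain
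\[
\|\widehat g\|_{\ell^q}^2\le N^{-d}\int_I\|F_y\|_{\ell^q(\Z_N^d)}^2\,dy\lesssim N^{-d+\nu+\varepsilon}\|g\|_{L^2}^2.
\]
If $M^{-n-1}<\delta\le M^{-n}$, then $E_\delta\subset\bigcup_{Q\in\QQ_n}7Q$, which is covered by $7^d$ translates of $\bigcup_{Q\in\QQ_n}Q$. This proves \eqref{eq:restr} for $\delta\le1/M$. For larger $\delta$ it is trivial. \qed

\section{Proofs of the multiplier results}\label{sec:proofs}

\subsection{A proof of Theorem \ref{thm:main}}
Theorem \ref{thm:main} is the case $r=2$ of the following result. Define
\[
\theta_*(\alpha)=\begin{cases}\alpha/d,&0<\alpha\le1,\\ \alpha/(d-1+\alpha),&1\le\alpha\le2,\\ 2/(d+1),&\alpha\ge2.\end{cases}
\]

\begin{theorem}\label{thm:single}
Let $1<r<\infty$, $\alpha=s-d/r>0$, $2\le q\le\infty$ and $\theta=\frac12-\frac1q$. There exists $w\in W^{s,r}(\T^d)$ which has a zero and satisfies $1/w\in\MM_2^q$ if and only if one of the following holds.
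\begin{itemize}
\item[(a)] $\theta>\theta_*(\alpha)$.
\item[(b)] $\theta=\theta_*(\alpha)$, $\alpha=1$ and $r>d$.
\item[(c)] $\theta=\theta_*(\alpha)$, $\alpha\ge2$ and $d\ge4$.
\end{itemize}
If $\alpha\ge2$, then $w$ can be taken smooth.
\end{theorem}

\begin{proof}
\emph{Existence.} We combine Lemma \ref{lem:weak} with Proposition \ref{prop:models}. In case (a) with $\alpha<2$, choose $\beta>\alpha$ so close to $\alpha$ that $\theta_*(\beta)<\theta$, with $\beta<1$ if $\alpha<1$ and $\beta<2$ otherwise. Example (i) in the first case, and example (ii) in the second, has $1/w\in L^{1/\theta_*(\beta),\infty}\subset L^{1/\theta}$. For $\alpha\ge2$ use example (ii) with $\beta=2$. This also covers (c), since $q<\infty$ there. In case (b) we have $d\ge2$ because $\theta\le1/2$, and example (iii) applies.

\emph{Necessity.} Let $w\in W^{s,r}$, $w(0)=0$ and $1/w\in\MM_2^q$. In particular $1/w\in L^2$.

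\emph{Case 1: $\alpha<1$.} This is contained in \cite[Theorem 3.1]{N}. Lemma \ref{lem:taylor}(i) and Lemma \ref{lem:box} with $K=I_\tau(0)$ give $\tau^{d\theta}=o(\tau^\alpha)$, so $\theta>\alpha/d$.

The spaces $W^{s,r}$ decrease with $s$. Hence Case 1 shows that $\theta\ge1/d$ whenever $\alpha\ge1$, and we may assume $d\ge2$ from now on.

\emph{Case 2: $\alpha=1$.} We must rule out $\theta=1/d$ when $r\le d$. In that situation $w\in W^{2,d}\subset W^{2,2}$, and Lemma \ref{lem:taylor}(ii) applies with $p=d$. Let $a_k\ge b_k$ be the singular values of $A_k$. Lemma \ref{lem:rank}, with $\tau=2^{-k}$, shows that $b_k\le4\eta_k$. In suitable orthonormal coordinates, which depend on $k$, we therefore have
\[
|w(x)|\le a_k|x_1|+5\eta_k\tau\qquad\text{for }|x|\le\tau=2^{-k}.
\]
For $k\ge2$ let $K$ be the box
\[
|x_1|\le\frac{\eta_k}{a_k+\eta_k}\cdot\frac\tau{\sqrt d},\qquad|x_i|\le\frac\tau{\sqrt d}\quad(2\le i\le d).
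\]
Then $|w|\le6\eta_k\tau$ on $K$. If $\theta=1/d$, Lemma \ref{lem:box} gives $\eta_k/(a_k+\eta_k)\lesssim\eta_k^d$. Thus
\[
1\lesssim(a_k+\eta_k)\eta_k^{d-1}\lesssim k^{(d-1)/d}\eta_k^{d-1}.
\]
This says that $\eta_k^d\gtrsim1/k$, which contradicts $(\eta_k)\in\ell^d$.

\emph{Case 3: $1<\alpha<2$.} Since $w\in C^1$, Lemma \ref{lem:rank} shows that $Dw(0)$ has rank at most one. After a rotation, Lemma \ref{lem:taylor}(iii) gives $|w(x)|\le C|x_1|+o(|x|^\alpha)$. Fix $\delta\in(0,1)$, and let $K$ be the box $|x_1|\le\delta\tau^\alpha$, $|x_i|\le\tau$ for $i\ge2$. For all sufficiently small $\tau$, Lemma \ref{lem:box} gives
\[
(\delta\tau^{d-1+\alpha})^\theta\le C_1\delta\tau^\alpha,
\]
with $C_1$ independent of $\delta$. If $(d-1+\alpha)\theta\le\alpha$, this implies $\delta^\theta\le C_1\delta$, which fails for small $\delta$. Hence $\theta>\theta_*(\alpha)$.

\emph{Case 4: $\alpha\ge2$.} Applying Case 3 with exponents tending to $2$ gives $\theta\ge2/(d+1)$. Since $\theta\le1/2$, it remains to exclude $d=3$. We may lower $s$ so that $\alpha=2$. Again $Dw(0)$ has rank at most one, and after a rotation Lemma \ref{lem:taylor}(iv) gives
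\[
|w(x)|\lesssim|x_1|+|x|^2\log(1/|x|).
\]
Write $x=(x_1,x')\in\R\times\R^2$ and $h(x')=|x'|^2\log(1/|x'|)$. If $|x'|$ is small and $|x_1|\le h(x')$, then $|w(x)|\lesssim h(x')$. So for a small $c>0$,
\[
\int|w|^{-2}\gtrsim\int_{|x'|<c}\frac{dx'}{h(x')}=\infty,
\]
a contradiction.
\end{proof}

\begin{remark}\label{rem:real}
Let $r=2$. A \emph{real valued} $w$ as in Theorem \ref{thm:single} exists if and only if $\theta>\min(\alpha,2)/d$, or else $\theta=2/d$, $\alpha\ge2$ and $d\ge5$. Existence follows from Proposition \ref{prop:models}(i), and for $\alpha\le1$ necessity is part of the theorem. If $\alpha>1$, then $Dw(0)=0$, since otherwise $w$ is a local $C^1$ coordinate and $1/w\notin L^2$. Lemma \ref{lem:taylor}(iii) and Lemma \ref{lem:box} for cubes then give $\theta>\alpha/d$ for $\alpha<2$, and hence $\theta\ge2/d$ for $\alpha\ge2$. Finally, if $d=4$ and $\alpha\ge2$, Lemma \ref{lem:taylor}(iv) gives $|w(x)|^2\lesssim|x|^4\log(1/|x|)$, so $1/w\notin L^2$.
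\end{remark}

\subsection{A proof of Theorem \ref{thm:large}}
Again we prove a version for all $r$. For $r=2$, condition \eqref{eq:cond} below is the pair of inequalities in Theorem \ref{thm:large}.

\begin{theorem}\label{thm:larger}
Let $1<r<\infty$, $0<\sigma<d$ and $2\le q\le\infty$. Suppose that $\alpha=s-(d-\sigma)/r$ lies in $(0,1)$. There exists $w\in W^{s,r}(\T^d)$ with $\mathcal H^\sigma(\Sigma(w))>0$ and $1/w\in\MM_2^q$ if and only if
\begin{equation}\label{eq:cond}
2\alpha<\kappa(\sigma,q)=d-\max(\sigma,2d/q).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Necessity.} The set $\Sigma(w)$ is Borel. By Frostman's lemma \cite[Theorem 8.8]{M}, it carries a probability measure $\mu$ with $\mu(I_\tau(x))\lesssim\tau^\sigma$ for all $x$ and $\tau$.

Let $P$ be a trigonometric polynomial with spectrum in $\{|n|\le2^{j+1}\}$. Then $P=P*\phi_{j+1}$, so $|P|^r\lesssim|P|^r*|\phi_{j+1}|$. The growth bound on $\mu$ gives $\int|\phi_{j+1}(x-y)|\,d\mu(x)\lesssim2^{j(d-\sigma)}$ for the periodic extension of $\mu$. Hence $\|P\|_{L^r(\mu)}\lesssim2^{j(d-\sigma)/r}\|P\|_{L^r}$. Let $\tau=2^{-k}$ and $y\in I_\tau(0)$. Taking $P=w_j(\cdot+y)-w_j$ and using Bernstein's inequality, we get
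\begin{equation}\label{eq:trace}
\|w_j(\cdot+y)-w_j\|_{L^r(\mu)}\lesssim\min(2^{j-k},1)\,2^{-j\alpha}\gamma_j,
\end{equation}
with $\gamma_j$ as in \eqref{eq:LP}.

Let $m_k(x)$ be the average of $|w|$ over $I_\tau(x)$. If $x\in\Sigma(w)$, then $S_Jw(x)\to0$ as $J\to\infty$, by the rapid decay of $\phi$. Also $S_Jw\to w$ in $L^1$. So for $x\in\Sigma(w)$,
\[
m_k(x)\le\sum_j\frac1{(2\tau)^d}\int_{I_\tau(0)}|w_j(x+y)-w_j(x)|\,dy.
\]
Since $0<\alpha<1$ and $\gamma_j\to0$, \eqref{eq:trace} yields $\int m_k\,d\mu=o(\tau^\alpha)$. By Jensen's inequality, used twice,
\[
(2\tau)^d\Big(\int m_k\,d\mu\Big)^{-2}\le\int\!\!\int_{I_\tau(x)}|w(y)|^{-2}\,dy\,d\mu(x).
\]
The right side is $O(\tau^\sigma)$ by Fubini's theorem, because $1/w\in L^2$. It is also $O(\tau^{2d/q})$ by Lemma \ref{lem:box}. Thus $\tau^{d-2\alpha}=o(\tau^{\max(\sigma,2d/q)})$, which gives \eqref{eq:cond}.

\emph{Existence.} Write $\kappa=\kappa(\sigma,q)$, and choose $\varepsilon>0$ and $\beta$ with $\alpha+\varepsilon<\beta<(\kappa-\varepsilon)/2$. Let $E$ be given by Proposition \ref{prop:set}, and let $\rho(x)\le1/2$ be the distance from $x$ to $E$. Taking $q=\infty$ and $g=\chi_{E_\delta}$ in \eqref{eq:restr} shows that
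\begin{equation}\label{eq:vol}
|E_\delta|\lesssim\delta^{d-\sigma-\varepsilon}.
\end{equation}
For $k\ge1$ let $F_k=\{2^{-k-1}<\rho\le2^{-k}\}$. By mollification we find smooth functions $0\le\psi_k\le1$ which equal $1$ on $F_k$, are supported in $\{2^{-k-2}\le\rho\le2^{-k+1}\}$, and satisfy $|D^m\psi_k|\le C_m2^{km}$. Put
\begin{equation}\label{eq:w}
w=\sum_{k\ge1}2^{-k\beta}\psi_k.
\end{equation}
Then $w$ is continuous and comparable to $\rho^\beta$, so $\Sigma(w)=E$. By \eqref{eq:vol} and interpolation between integer orders,
\begin{equation}\label{eq:psi}
\|\psi_k\|_{W^{s,r}}\lesssim2^{ks}\,2^{-k(d-\sigma-\varepsilon)/r}\le2^{k(\alpha+\varepsilon)}.
\end{equation}
Hence $w\in W^{s,r}$. Since $2\beta<d-\sigma-\varepsilon$, \eqref{eq:vol} also gives $1/w\in L^2$. Finally, for $g\in L^2$, \eqref{eq:restr} gives
\[
\|\widehat{g/w}\|_{\ell^q}\le\sum_k\big\|(g\chi_{F_k}/w)^\wedge\big\|_{\ell^q}\lesssim\sum_k2^{-k(\kappa-\varepsilon)/2}\,2^{k\beta}\|g\|_{L^2}\lesssim\|g\|_{L^2}.\qedhere
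\]
\end{proof}

\begin{remark}\label{rem:range}
The existence part did not use $\alpha<1$, but some upper bound on $\alpha$ is needed for necessity. Let $d=100$, $\sigma=20$, $r=2$, $s=50$ and $q=5/2$, so that \eqref{eq:cond} fails. The smooth function $w=\sum_{j\le80}\sin^2\pi x_j$ vanishes on a torus of dimension $20$, and $1/w\in L^{10}\subset\MM_2^{5/2}$. These parameters are allowed in \cite[Theorem 3.3(i)]{N}, so that statement also needs such a bound. Theorem 1.5 of \cite{N} is not affected.
\end{remark}

\section{Applications to time--frequency analysis: shift--invariant spaces}\label{sec:sis}

As in the one--dimensional example of \cite{N}, we let $\widehat f$ live on a tile for $\Z^d$ and vanish on its boundary. Here the boundary is contained in the random set of Section \ref{sec:random}.

\begin{proof}[Proof of Theorem \ref{thm:sis}]
The hypothesis says that $t<1+\kappa(d-1,q)$. Since $q>2$, we may increase $t$ and assume $t>1$. Put $\sigma=d-1$, $r=2$ and $s=t/2$. Then $\alpha=(t-1)/2$ lies in $(0,1)$ and satisfies \eqref{eq:cond}. Let $w$ be the function \eqref{eq:w}, built from a set $E$ for which all components of $\R^d\setminus E$ have diameter at most $1/2$.

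The group $\Z^d$ permutes these components, and it acts freely because they are bounded. From each orbit choose one component that meets $[0,1]^d$, and let $\Omega$ be the union of the chosen components. Then $\Omega$ is bounded and open, and its integer translates partition $\R^d\setminus E$. By \eqref{eq:vol}, $|E|=0$. Define $f$ by
\[
\widehat f=w\chi_\Omega=\sum_{k\ge1}2^{-k\beta}\psi_k\chi_\Omega.
\]

The function $\chi_\Omega$ is locally constant off $E$, and $\psi_k$ vanishes near $E$. So $\psi_k\chi_\Omega\in C_c^\infty(\R^d)$. It obeys the same derivative bounds as $\psi_k$, and its support has the same measure as the support of $\psi_k$ in $\T^d$. Hence \eqref{eq:psi} holds for it in $W^{s,2}(\R^d)$. It follows that $\widehat f\in W^{s,2}(\R^d)$, that is, $\int|x|^t|f|^2<\infty$.

For a finite sequence $a$ put $P(\xi)=\sum_na_ne(-\langle n,\xi\rangle)$. Since $\Omega$ tiles $\R^d$ and $1/w\in\MM_2^q$,
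\[
\Big\|\sum_na_nf(\cdot-n)\Big\|_{L^2(\R^d)}=\|wP\|_{L^2(\T^d)}\gtrsim\|\widehat P\|_{\ell^q}=\|a\|_{\ell^q}.
\]
This is \eqref{eq:Cq}. Finally, $w$ is bounded and positive almost everywhere, so the functions $wP$ are dense in $L^2(\T^d)$. Therefore
\[
V(f)=\{h\in L^2(\R^d):\widehat h=0\text{ almost everywhere off }\Omega\},
\]
and this space is invariant under all translations.
\end{proof}

\section{Further directions and open problems}\label{sec:open}

\begin{itemize}
\item[1.] Theorem \ref{thm:larger} does not treat $\alpha\ge1$. When $\sigma>d-2$ nothing is lost, since \eqref{eq:cond} already fails for $\alpha$ close to $1$. For smaller $\sigma$ we do not know the critical exponent. Theorem \ref{thm:single} suggests that the rank of $Dw$ along the zero set will matter.

\item[2.] The tile $\Omega$ in Section \ref{sec:sis} is very irregular. Can the same moments be reached with a Lipschitz tile?

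\item[3.] The Zak transform leads to zero sets of codimension two. A version of Proposition \ref{prop:set} adapted to quasi--periodic functions may therefore give the sharp Balian--Low theorem for exact $(C_q)$ Gabor systems in higher dimensions, which is asked for in \cite{N}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ASW} A.~Aldroubi, Q.~Sun and H.~Wang, \emph{Uncertainty principles and Balian--Low type theorems in principal shift-invariant spaces}, Appl. Comput. Harmon. Anal. \textbf{30} (2011), 337--347.

\bibitem{Bo} J.~Bourgain, \emph{An improved estimate in the restricted isometry problem}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 65--70.

\bibitem{DJ} I.~Daubechies and A.~J.~E.~M.~Janssen, \emph{Two theorems on lattice expansions}, IEEE Trans. Inform. Theory \textbf{39} (1993), 3--6.

\bibitem{HNP} D.~P.~Hardin, M.~C.~Northington V and A.~M.~Powell, \emph{A sharp Balian--Low uncertainty principle for shift-invariant spaces}, Appl. Comput. Harmon. Anal. \textbf{44} (2018), 294--311.

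\bibitem{HR} I.~Haviv and O.~Regev, \emph{The restricted isometry property of subsampled Fourier matrices}, arXiv:1507.01768.

\bibitem{H} L.~H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{JL} H.~Jiang and F.~Lin, \emph{Zero set of Sobolev functions with negative power of integrability}, Chinese Ann. Math. Ser. B \textbf{25} (2004), 65--72.

\bibitem{LP} I.~\L aba and M.~Pramanik, \emph{Arithmetic progressions in sets of fractional dimension}, Geom. Funct. Anal. \textbf{19} (2009), 429--456.

\bibitem{LW} I.~\L aba and H.~Wang, \emph{Decoupling and near-optimal restriction estimates for Cantor sets}, Int. Math. Res. Not. (2018); arXiv:1607.08302.

\bibitem{M} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{NO} S.~Nitzan and J.-F.~Olsen, \emph{From exact systems to Riesz bases in the Balian--Low theorem}, J. Fourier Anal. Appl. \textbf{17} (2011), 567--603.

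\bibitem{N} M.~Northington V, \emph{Uncertainty principles for Fourier multipliers} (results joint with S.~Nitzan and A.~M.~Powell), arXiv:1907.08812. Numbering refers to the July 2019 version.

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{On sparse reconstruction from Fourier and Gaussian measurements}, Comm. Pure Appl. Math. \textbf{61} (2008), 1025--1045.

\bibitem{Sc} A.~Schikorra, \emph{A note on zero sets of fractional Sobolev functions with negative power of integrability}, arXiv:1307.5236.

\bibitem{ST} H.-J.~Schmeisser and H.~Triebel, \emph{Topics in Fourier Analysis and Function Spaces}, Wiley, 1987.

\bibitem{SS} P.~Shmerkin and V.~Suomala, \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. \textbf{251} (2018); arXiv:1409.6707.

\end{thebibliography}

\end{document}
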